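\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\mR{{\mathbb R}}
\def\mP{{\mathbb P}}
\def\mE{{\mathbb E}}
\def\sL{{\mathscr L}}
\def\cA{{\mathcal A}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\dif{{\rm d}}
\def\eps{\varepsilon}
\def\pv{{\rm p.v.}\!}
\allowdisplaybreaks

\begin{document}

\title[Spectral fractional Laplacian with critical and supercritical drift]{Sharp heat kernel estimates for the spectral fractional Laplacian with critical and supercritical drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spectral fractional Laplacian of order $\alpha\in(0,1]$ with a time-dependent $\beta$-H\"older drift in a bounded $C^{1,\beta}$ domain, $\beta>1-\alpha$. The two-sided heat kernel estimates known for $\alpha\in(1,2)$, transported by the flow of the drift, hold if and only if the drift is tangent to the boundary. For $\alpha=1$ we prove sharp two-sided estimates for every such drift. If its normal component $b_\perp$ is also H\"older continuous in time, the boundary exponents are $1\mp\frac2\pi\arctan b_\perp$. For $\alpha<1$ we also treat strictly inward and strictly outward drifts, where the exponents are $0$ and $2$. Gradient estimates are obtained in the tangential case and in the critical case with explicit exponents.
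\end{abstract}

\maketitle

\section{Introduction and main results}

Let $W$ be the Brownian motion in $\mR^d$, $d\ge1$, generated by $\Delta$, and let $\alpha\in(0,2)$. Running $W$ with the clock of an independent $\alpha/2$-stable subordinator gives the isotropic $\alpha$-stable process $Z$. Its generator is $\Delta^{\alpha/2}:=-(-\Delta)^{\alpha/2}$, and its density satisfies
\begin{equation}\label{stable}
p(t,x)\asymp t\,(t^{1/\alpha}+|x|)^{-d-\alpha}.
\end{equation}
Bogdan and Jakubowski \cite{BJ} showed that for $\alpha>1$ a Kato class drift does not change \eqref{stable} in small time. For $\alpha\le1$ the drift is no longer of lower order. The critical case $\alpha=1$ with H\"older drift was settled by Xie and Zhang \cite{XZ}. In the supercritical case $\alpha<1$, the estimate holds for $\beta$-H\"older drifts with $\beta>1-\alpha$ once the starting point is moved along the flow of the drift; see Knopova and Kulik \cite{KK} and Menozzi and Zhang \cite{MZ}. At $\beta=1-\alpha$ the heat kernel may vanish \cite{KMS}.

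Now let $D$ be a bounded domain and $\rho(x):={\rm dist}(x,D^c)$. For $C^{1,1}$ domains, Chen, Kim and Song found the sharp estimates for $Z$ killed on leaving $D$, first without drift \cite{CKS1} and then with drift when $\alpha>1$ \cite{CKS2}. If $W$ is killed before it is subordinated, the generator is the spectral fractional Laplacian $-(-\Delta|_D)^{\alpha/2}$, whose heat kernel was estimated by Song \cite{So}. Song, Xie and Xie \cite[Theorem 1.3]{SXX} considered
$$
\sL^{D,b}_t:=-(-\Delta|_D)^{\alpha/2}+b(t,x)\cdot\nabla
$$
for $\alpha\in(1,2)$, $D$ of class $C^{1,1}$ and $b$ in a Kato class. They proved gradient estimates for its heat kernel $r^{D,b}$, and the small time bounds
\begin{equation}\label{standard}
r^{D,b}(s,x;t,y)\asymp\Big(1\wedge\frac{\rho(x)}{\ell}\Big)\Big(1\wedge\frac{\rho(y)}{\ell}\Big)\frac{t-s}{\ell^{d+\alpha}}
\end{equation}
with $\ell=(t-s)^{1/\alpha}+|x-y|$. Their proof expands $r^{D,b}$ in a Duhamel series around the drift-free kernel, which requires $\alpha>1$.

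We know of no two-sided estimates for $r^{D,b}$ when $\alpha\le1$. For $\alpha=1$ the operator occurs in the critical surface quasi-geostrophic equation in a bounded domain. In that setting Constantin and Ignatova \cite{CI} showed that linear boundary decay of solutions persists when the drift is a regular tangential field plus a small bounded one. For the fractional Laplacian with an exterior condition, which is a different operator, the normal component of the drift is known to affect the boundary behaviour: see Fern\'andez-Real and Ros-Oton \cite{FR}, where an arctangent exponent appears for $\alpha=1$, and Zhang and Zhao \cite{ZZ} for $\alpha<1$.

This paper treats the range $\alpha\in(0,1]$. We assume throughout:

\medskip\noindent
{\bf (H)} $0<\alpha\le1$, $1-\alpha<\beta<1$, $D$ is a bounded $C^{1,\beta}$ domain, and $b:\mR\times\mR^d\to\mR^d$ is bounded, Borel, and $\beta$-H\"older continuous in $x$ uniformly in $t$.
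\medskip

A drift given only on $\overline D$ can be extended to satisfy (H). A \emph{flow line} is a solution of $\dot\xi_u=b(u,\xi_u)$. Let $\theta_{s,t}(x)$ be the position at time $t$ of a flow line through $(s,x)$. From now on,
\begin{equation}\label{ell}
\tau:=(t-s)^{1/\alpha},\qquad \ell:=\tau+|\theta_{s,t}(x)-y|.
\end{equation}
Flow lines need not be unique, but all choices give comparable values of $\ell$, see \eqref{curves}. If $\alpha=1$, then $\ell\asymp t-s+|x-y|$. Let $n(Q)$ be the inward unit normal at $Q\in\partial D$ and put $b_\perp(t,Q):=b(t,Q)\cdot n(Q)$.

\begin{definition}\label{cases}
We distinguish four cases. Each has a boundary layer width $\lambda$ and an exponent $\mu$ on $\mR\times\partial D$.
\begin{enumerate}
\item[(T)] Tangential: $b_\perp(t,\cdot)\equiv0$ for a.e.\ $t$. Here $\lambda:=\tau$ and $\mu:=1$.
\item[(C)] Critical: $\alpha=1$ and $b_\perp$ is H\"older continuous on $\mR\times\partial D$. Here $\lambda:=t-s$ and $\mu:=1-\frac2\pi\arctan b_\perp$.
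\item[(I)] Inward: $\alpha<1$ and $\inf b_\perp>0$. Here $\lambda:=t-s$ and $\mu:=0$.
\item[(O)] Outward: $\alpha<1$ and $\sup b_\perp<0$. Here $\lambda:=t-s$ and $\mu:=2$.
\end{enumerate}
\end{definition}

We write $\bar x$ for any boundary point nearest to $x$, and set
$$
\Phi_\lambda(s,x;t,y):=\Big(1\wedge\frac{\rho(x)+\lambda}{\ell}\Big)\Big(1\wedge\frac{\rho(y)+\lambda}{\ell}\Big)\frac{t-s}{\ell^{d+\alpha}}.
$$
By the heat kernel of $\sL^{D,b}$ we mean the transition density of the associated process, killed if it reaches $\partial D$. It is constructed in Section \ref{killed}.

\begin{theorem}\label{main}
Under {\rm(H)}, $\sL^{D,b}$ has a jointly continuous heat kernel $r^{D,b}$. For every $T>0$ the following statements hold for $0<t-s\le T$ and $x,y\in D$.
\begin{enumerate}[(i)]
\item (Two-sided estimates) In each of the cases {\rm(T), (C), (I), (O)},
\begin{equation}\label{two}
r^{D,b}(s,x;t,y)\asymp\Big(1\wedge\frac{\rho(x)}{\lambda}\Big)^{\mu(s,\bar x)}\Big(1\wedge\frac{\rho(y)}{\lambda}\Big)^{2-\mu(t,\bar y)}\Phi_\lambda(s,x;t,y).
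\end{equation}
\item (Factorization) If $\alpha=1$, then with no condition on $b_\perp$,
\begin{equation}\label{fact}
r^{D,b}(s,x;t,y)\asymp\Phi_\tau(s,x;t,y)\int_Dr^{D,b}(s,x;t,z)\dif z\int_Dr^{D,b}(s,z;t,y)\dif z.
\end{equation}
\item (Characterization) The estimate \eqref{standard}, with $\ell$ as in \eqref{ell}, holds if and only if {\rm(T)} holds. Its upper bound alone implies {\rm(T)}.
\item (Gradient estimates) In the cases {\rm(T)} and {\rm(C)},
$$
|\nabla_xr^{D,b}(s,x;t,y)|\le\frac{C}{\rho(x)\wedge\ell}\,r^{D,b}(s,x;t,y).
$$
There is also $c>0$ such that for $\vartheta\in(0,\alpha+\beta-1)$ and $|x-x'|\le c(\rho(x)\wedge\ell)$,
$$
|\nabla_xr^{D,b}(s,x;t,y)-\nabla_xr^{D,b}(s,x';t,y)|\le\frac{C_\vartheta|x-x'|^\vartheta}{(\rho(x)\wedge\ell)^{1+\vartheta}}\,r^{D,b}(s,x;t,y).
$$
\item (C-K equation, generator, continuity) The kernel satisfies the Chapman--Kolmogorov equation. The operators $R^{D,b}_{s,t}f(x):=\int_Dr^{D,b}(s,x;t,y)f(y)\dif y$ satisfy
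$$
R^{D,b}_{s,t}f=f+\int_s^tR^{D,b}_{s,u}\sL^{D,b}_uf\,\dif u,\qquad f\in C^2_c(D),
$$
and $\|R^{D,b}_{s,t}f-f\|_\infty\to0$ as $t\downarrow s$ for $f\in C_c(D)$.
\end{enumerate}
\end{theorem}

\begin{remark}
No smallness of $b$ and no condition on ${\rm div}\,b$ is assumed. The exponents in (I) and (O) are the limits of the critical exponent as $b_\perp\to\pm\infty$.

Part (ii) does not extend to general drifts when $\alpha<1$. Indeed, in case (I) with $\rho(y)\ll t-s$, integrating \eqref{two} shows that the last integral in \eqref{fact} is comparable to $\rho(y)^2(t-s)^{-1-\alpha}$. So the right side of \eqref{fact} is too small, even with $\Phi_{t-s}$ in place of $\Phi_\tau$.

If $\alpha<1$ and none of (T), (I), (O) holds, we do not obtain two-sided estimates. In that situation we prove that \eqref{standard} fails and that $r^{D,b}\le C\Phi_{t-s}$ (Lemma \ref{upper}).
\end{remark}

Our proof does not use a perturbation series. We realize the process as the solution of $\dif X=b\,\dif t+\dif Z$ killed at some of its jumps; for $b=0$ compare \cite{SV}. Barriers then give the decay in $x$. The decay in $y$ is governed by the adjoint operator, which contains the distribution ${\rm div}\,b$. We remove this term by reversing time with respect to a positive H\"older continuous solution of the Fokker--Planck equation. The reversed process has drift $-b$ and a slightly modified jump kernel, so the same barriers apply to it.

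Several ingredients come from earlier work. The form of the reversed jump kernel is well known, see e.g.\ \cite{CL}. Factorization through survival probabilities follows the scheme of \cite{CKS1,BGR,CKSV,CS}, although those results do not cover our operator. Linearizing a regularized distance is an idea from \cite{RS}, and barriers with variable exponents were used for non-symmetric stable operators in \cite{DRSV,CS}. Freezing the drift along a flow line, as in Lemmas \ref{holder} and \ref{smooth}, is the device of \cite{KK,CMP,MZ}.

Section 2 constructs the kernel and estimates it up to boundary layer factors. Section 3 determines those factors and proves Theorem \ref{main}.

We write $f\preceq g$ or $g\succeq f$ for $f\le Cg$, and $f\asymp g$ if $f\preceq g\preceq f$. Constants $c,C>0$ may change from line to line. Unless indicated otherwise, they depend only on $d,\alpha,\beta,D,T$ and the constants in the hypotheses in force. We put $\gamma:=\alpha+\beta-1>0$, and fix a smooth non-decreasing function $\Psi$ with $\Psi=0$ on $(-\infty,1/2]$ and $\Psi=1$ on $[1,\infty)$.

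\section{Construction and first estimates for $r^{D,b}(s,x;t,y)$}

\subsection{The jump kernel and the flow}
For an open set $O$, let $p_2^O$ be the Dirichlet heat kernel of $\Delta$, extended by zero off $O\times O$. With $\nu(v):=\frac{\alpha}{2\Gamma(1-\alpha/2)}v^{-1-\alpha/2}$, set
$$
J^O(z,w):=\int_0^\infty p_2^O(v,z,w)\nu(v)\dif v,\qquad K^O(z,w):=\int_0^\infty(p_2^{\mR^d}-p_2^O)(v,z,w)\nu(v)\dif v.
$$
Thus $J^O+K^O=J$, where $J(z,w)=c_{d,\alpha}|z-w|^{-d-\alpha}$. By subordination,
\begin{equation}\label{spectral}
-(-\Delta|_D)^{\alpha/2}f(z)=\Delta^{\alpha/2}f(z)-\int K^D(z,w)f(w)\dif w,\qquad f\in C_c^2(D).
\end{equation}
With $a={\rm dist}(z,O^c)$, Hunt's formula gives $(p_2^{\mR^d}-p_2^O)(v,z,w)\preceq a^{-d}(1\wedge va^{-2})$. Hence, uniformly in $O$,
\begin{equation}\label{K}
K^O(z,w)\preceq({\rm dist}(z,O^c)+|z-w|)^{-d-\alpha}.
\end{equation}

We use the Gaussian estimates in bounded $C^{1,\beta}$ domains from \cite{Cho,CKP}: $p_2^D(v,z,w)$ is bounded above for all $v>0$, and below for $v$ in bounded intervals, by expressions of the form
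$$
C\Big(1\wedge\frac{\rho(z)}{\sqrt v}\Big)\Big(1\wedge\frac{\rho(w)}{\sqrt v}\Big)v^{-d/2}e^{-c|z-w|^2/v}.
$$
Integration against $\nu$ gives
\begin{equation}\label{JD}
J^D(z,w)\asymp\frac{\rho(z)}{\rho(z)+|z-w|}\cdot\frac{\rho(w)}{\rho(w)+|z-w|}\,J(z,w).
\end{equation}
Extended by zero to $v\le0$, the function $(v,z)\mapsto p_2^D(v,z,w)$ is non-negative and caloric for $z\in D\setminus\{w\}$. Its derivatives are therefore controlled by its averages over backward parabolic cylinders. Since $\nu$ is decreasing, this yields
\begin{equation}\label{dJ}
|\nabla_z^iJ^D(z,w)|\preceq a^{-i}\sup_{B(z,a)}J^D(\cdot,w),\qquad i=1,2,\quad B(z,2a)\subset D\setminus\{w\}.
\end{equation}
The same argument gives \eqref{dJ} for $K^D$ whenever $B(z,2a)\subset D$.

Let $\delta$ be a regularized distance for $D$ \cite{Li}. It is comparable to the signed distance to $\partial D$ and positive in $D$. Its gradient is bounded and $\beta$-H\"older on $\mR^d$, with $\nabla\delta=|\nabla\delta|n\ne0$ on $\partial D$. In $D$ it is $C^2$, with $|\nabla^2\delta|\preceq\rho^{\beta-1}$. In case (T) we change $b$ on a null set of times so that $b_\perp\equiv0$. Then
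\begin{equation}\label{tang}
|b\cdot\nabla\delta|\preceq\rho^\beta\quad\text{in $D$, in case (T).}
\end{equation}

We call a Lipschitz curve $\xi$ an \emph{$R$-curve} if $|\dot\xi_u-b(u,\xi_u)|\preceq R^{1-\alpha}$ a.e. By (H), $|b(u,z)-b(u,w)|\preceq|z-w|^{1-\alpha}$. So for two $R$-curves the derivative of $R+|\xi_u-\xi'_u|$ is bounded in modulus by $CR^{-\alpha}(R+|\xi_u-\xi_u'|)$, and
\begin{equation}\label{curves}
R+|\xi_u-\xi'_u|\asymp R+|\xi_v-\xi'_v|\qquad\text{if }|u-v|\preceq R^\alpha.
\end{equation}

\subsection{Time reversal in the whole space}
By \cite[Theorem 1.1]{MZ}, the equation $\dif X_t=b(t,X_t)\dif t+\dif Z_t$, which is weakly well posed, has a transition density $p^b(s,x;t,y)$ that is continuous in $(x,y)$ and satisfies
\begin{equation}\label{MZ}
p^b(s,x;t,y)\asymp(t-s)\ell^{-d-\alpha},\qquad|\nabla_xp^b|\preceq\tau^{-1}p^b,\qquad0<t-s\le T.
\end{equation}
(The mollified flow used in \cite{MZ} is a $\tau$-curve, so \eqref{curves} applies.) We denote the transition operators by $P_{s,t}$. The classical bound $|\nabla^jp(v,z)|\preceq v(v^{1/\alpha}+|z|)^{-d-\alpha-j}$ gives
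\begin{equation}\label{mom}
\int|z|^a|\nabla^jp(v,z)|\dif z\preceq v^{(a-j)/\alpha},\qquad j=1,2,\quad0\le a\le1.
\end{equation}

\begin{lemma}\label{holder}
Let $0\le f\le1$ and $m(t,y):=\int f(x)p^b(s,x;t,y)\dif x$ for $0<t-s\le T$. Then $m\preceq1$ and $|m(t,y)-m(t,y')|\preceq(|y-y'|/\tau)^\gamma$.
\end{lemma}
\begin{proof}
By \eqref{MZ} and \eqref{curves}, $m$ is bounded and continuous in $y$. Let $\xi$ be a Lipschitz curve with $\xi_t=y$ which is a flow line near time $t$. Apply It\^o's formula to $p(t+\eps-u,X_u-\xi_u)$, integrate against $f(x)\dif x$ and let $\eps\to0$. We get
\begin{equation}\label{duh}
m(t,y)=(p(t-s,\cdot)*f)(\xi_s)+\int_s^t\!\!\int m(u,z)\big(b(u,z)-\dot\xi_u\big)\cdot\nabla p(t-u,z-\xi_u)\dif z\dif u.
\end{equation}
The limit is justified because, by \eqref{mom}, the inner integral is $O((t-u)^{(\beta-1)/\alpha})$ while $\xi$ is a flow line.

We may assume $R:=|y-y'|\le\tau$. Let $\xi$ be a flow line through $(t,y)$. Let $\xi'$ be a flow line through $(t,y')$ on $[t-R^\alpha,t]$, continued to earlier times as $\xi+e$ with a constant vector $e$. By \eqref{curves}, $|e|\preceq R$. Subtracting the two instances of \eqref{duh} and using \eqref{mom}, we obtain
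$$
|m(t,y)-m(t,y')|\preceq\frac R\tau+\int_0^{R^\alpha}v^{(\beta-1)/\alpha}\dif v+R\int_{R^\alpha}^\infty v^{(\beta-2)/\alpha}\dif v\preceq\frac R\tau+R^\gamma,
$$
since $1<\alpha+\beta<2$.
\end{proof}

It follows that $p^b$ is jointly continuous. Indeed, the Chapman--Kolmogorov equation and the gradient bound give local equicontinuity in $(s,x)$. The same equation and Lemma \ref{holder} give local equicontinuity in $y$, and $p^b$ is weakly continuous in $t$.

After a shift of time we work in $[0,T]$. From now on
$$
m(t,y):=\int_{\mR^d}p^b(-1,x;t,y)\dif x .
$$
This function is continuous, comparable to $1$, and uniformly $\gamma$-H\"older in $y$. Consider operators
\begin{equation}\label{A}
\cA_uf(z):=b(u,z)\cdot\nabla f(z)+\pv\int(f(w)-f(z))k(u,z,w)J(z,w)\dif w,
\end{equation}
where
\begin{equation}\label{k}
k\asymp1,\qquad|k(u,z,w)-1|\preceq|z-w|^\gamma.
\end{equation}
The process $X$ corresponds to $k\equiv1$. Define
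$$
\hat b(-u,z):=-b(u,z),\quad\hat k(-u,z,w):=\frac{m(u,w)}{m(u,z)},\quad\hat p(-t,y;-s,x):=\frac{m(s,x)}{m(t,y)}p^b(s,x;t,y).
$$
Then $\hat k$ satisfies \eqref{k}. Let $\hat\cA$ be the operator \eqref{A} with coefficients $\hat b,\hat k$.

\begin{lemma}\label{reverse}
The kernel $\hat p$ is the transition density of a c\`adl\`ag strong Markov process $\hat X$ on $[-T,0]$ which solves the martingale problem for $\hat\cA$ from every starting point.
\end{lemma}
\begin{proof}
The kernel $\hat p$ is continuous, has mass one, and satisfies the Chapman--Kolmogorov equation and the first bound in \eqref{MZ}. So it defines a Feller evolution, and hence a strong Markov process.

Work under the $\sigma$-finite measure $\mP:=\int\mP_{-1,x}\dif x$, for which $X_u$ has density $m(u,\cdot)$. For $f\in C_c^2(\mR^d)$, It\^o's formula and the symmetry of $J$ give
$$
f(X_t)-f(X_s)=\int_s^t(b\cdot\nabla f)(u,X_u)\dif u+\lim_{\eps\to0}\Sigma_\eps\quad\text{in }L^2(\mP),
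$$
where $\Sigma_\eps$ is the sum of $f(X_u)-f(X_{u-})$ over the jumps in $(s,t]$ of size larger than $\eps$. Let $\varphi\in C_c(\mR^d)$. By the strong Markov property at the jump times and the L\'evy system formula,
\begin{align*}
\mE[\varphi(X_t)\Sigma_\eps]&=\int_s^t\!\!\iint_{|z-w|>\eps}m(u,w)J(w,z)(f(z)-f(w))P_{u,t}\varphi(z)\,\dif w\dif z\dif u\\
&=-\mE\Big[\varphi(X_t)\int_s^t\!\!\int_{|w-X_u|>\eps}(f(w)-f(X_u))\hat k(-u,X_u,w)J(X_u,w)\dif w\dif u\Big].
\end{align*}
By \eqref{k} the last inner integral converges boundedly as $\eps\to0$. Therefore
$$
\mE\Big[\varphi(X_t)\Big(f(X_s)-f(X_t)-\int_s^t\hat\cA_{-u}f(X_u)\dif u\Big)\Big]=0.
$$
For the transition operators of $\hat X$ this says $\hat P_{-t,-s}f-f=\int_s^t\hat P_{-t,-u}\hat\cA_{-u}f\dif u$ a.e. Both sides are continuous, so the identity holds everywhere.
\end{proof}

\subsection{The killed process}\label{killed}
Define the multiplicative functional
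$$
M_{s,t}:=\mathbf 1\{X_s\in D\text{ and }X_{u-},X_u\in D\text{ for }s<u\le t\}\prod_{s<u\le t,\ X_u\ne X_{u-}}\frac{J^D}{J}(X_{u-},X_u).
$$
Let $Y$ be $X$ killed at a time $\zeta$ with $\mP_{s,x}(\zeta>t\,|\,X)=M_{s,t}$. Define $\hat Y$ from $\hat X$ in the same way. Functions on $D$ are set to zero outside $D$ and at the cemetery.

To treat $Y$ and $\hat Y$ together, we keep a general $k$ satisfying \eqref{k} in the notation. Put
$$
\cI f(z):=\pv\int_D(f(w)-f(z))\,kJ^D\dif w,\qquad\kappa(u,z):=\int_{\mR^d}kK^D\dif w,
$$
$$
\cH:=\partial_u+b\cdot\nabla+\cI-\kappa.
$$
By \eqref{K} and the exterior cone condition, $\kappa\asymp\rho^{-\alpha}$. The jumps of $Y$ within $D$ have intensity $kJ^D$; we refer to this as the L\'evy system formula. If $k\equiv1$, then $\cH=\partial_u+\sL_u^{D,b}$ by \eqref{spectral}.

\begin{lemma}\label{dynkin}
Let $U\subset[s,t)\times D$ be relatively open, and let $\sigma\le t\wedge\zeta$ be the exit time of $(u,Y_u)$ from $U$. Let $F$ and $\varphi$ be bounded on $[s,t]\times D$. Suppose that, near the closure of $U$ in $[s,t]\times D$, $F$ is a $C^2$ function of $(u,z,\xi_u)$ for some Lipschitz curve $\xi$.
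\begin{enumerate}[(a)]
\item If $F\ge0$ and $\cH F\le\varphi$ in $U$, then
$$
\mE_{s,x}F(\sigma,Y_\sigma)\le F(s,x)+\mE_{s,x}\int_s^\sigma\varphi(u,Y_u)\dif u.
$$
\item If $F\to0$ uniformly as $\rho\to0$ and $\cH F\ge\varphi$ in $U$, the reverse inequality holds.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma_j$ be the first time that $\rho(X_u)\le1/j$. Up to $\sigma_j$, $M_{s,u}$ is a pure jump process of finite variation with jumps $-M_{s,u-}(K^D/J)(X_{u-},X_u)$. It\^o's formula for $M_{s,u}F(u,X_u)$ gives Dynkin's identity for $\cH$ at time $\sigma\wedge\sigma_j$. Now $\lim\sigma_j\ge\zeta$, and $\sigma_j>\sigma$ eventually on $\{\sigma<\zeta\}$. Let $j\to\infty$, using Fatou's lemma in (a) and dominated convergence in (b).
\end{proof}

Applying (b) to $\pm f$ gives
\begin{equation}\label{gen}
\mE_{s,x}f(Y_t)=f(x)+\int_s^t\mE_{s,x}[\cH f(u,Y_u)]\dif u,\qquad f\in C_c^2(D).
\end{equation}
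Here $\cH f$ is bounded. In particular $\mP_{s,x}(\zeta\le t)=O(t-s)$ locally uniformly in $x\in D$.

\begin{lemma}\label{density}
The processes $Y$ and $\hat Y$ have jointly continuous transition densities $r\le p^b$ and $\hat r\le\hat p$. They satisfy the Chapman--Kolmogorov equation, and
\begin{equation}\label{dual}
m(s,x)\,r(s,x;t,y)=m(t,y)\,\hat r(-t,y;-s,x).
\end{equation}
\end{lemma}
\begin{proof}
For $s<s'<t'<t$ put $r_{s',t'}(s,x;t,y):=\mE_{s,x}[M_{s',t'}\,p^b(t',X_{t'};t,y)]$. This is continuous in $(s,x,t,y)$ and decreases as $[s',t']$ grows. Under $\mP$, the reversed path of $X$ has the law of $\hat X$ with marginals $m$, and $M$ is invariant under reversal. So $r_{s',t'}$ and its analogue for $\hat X$ satisfy \eqref{dual}.

Lowering $s'$ changes $r_{s',t'}$ by at most $\mP_{s,x}(\zeta\le s')\sup_zp^b(s',z;t,y)$. By duality a similar bound holds for raising $t'$. Hence $r_{s',t'}$ converges locally uniformly as $s'-s\downarrow0$ and $t-t'\downarrow0$. Since $M_{s',t'}\to M_{s,t}$ a.s., the limit is a density of $Y_t$. The Chapman--Kolmogorov equation holds everywhere by continuity and \eqref{MZ}.
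\end{proof}

We define $r^{D,b}:=r$. Since $r(u,Y_u;t,y)$, $u<t$, is a martingale, every stopping time $\sigma$ satisfies
\begin{equation}\label{harm}
r(s,x;t,y)\ge\mE_{s,x}[r(\sigma,Y_\sigma;t,y);\sigma<t].
\end{equation}
Equality holds if $\sigma\le t'$ for a constant $t'<t$. It also holds if, before $\sigma$, $Y$ keeps a fixed positive distance from a flow line through $(t,y)$. Indeed, in that case $r(t',Y_{t'};t,y)=O(t-t')$ on $\{\sigma>t'\}$ by \eqref{MZ}.

\emph{Except in Lemma \ref{smooth} and the proof of Theorem \ref{main}(iv), we use only properties that $Y$ and $\hat Y$ share.} So each estimate also holds for $\hat Y$, and \eqref{dual} turns it into an estimate in the second space variable of $r$. We call this duality. It preserves (T) and (C), exchanges (I) and (O), and replaces $\mu$ by $2-\mu$.

\subsection{Estimates up to the boundary layer}
Fix $s<t$, and choose $\lambda\ge\tau$ such that $h:=\delta^++\lambda$ satisfies
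\begin{equation}\label{layer}
|b\cdot\nabla\delta|\preceq\tau^{-\alpha}h\quad\text{in }D.
\end{equation}
The choice $\lambda=\tau$ works if $\alpha=1$ or (T) holds. The choice $\lambda=t-s$ works for every $b$ if $t-s\le1$. By \eqref{layer}, $h$ changes by a bounded factor along any $\tau$-curve on $[s,t]$.

For $u,v\in[s,t]$ put $L:=\tau+|\theta_{u,v}(z)-w|$ and
$$
\Phi(u,z;v,w):=\frac{h(z)}{h(z)+L}\cdot\frac{h(w)}{h(w)+L}\cdot\frac{\tau^\alpha}{L^{d+\alpha}}.
$$
Then $\Phi(s,x;t,y)\asymp\Phi_\lambda(s,x;t,y)$ and $h(z)+L\asymp h(w)+L$. Moreover, $\Phi$ changes by a bounded factor if $(u,z)$ or $(v,w)$ is moved along a $\tau$-curve, or displaced in space by $O(\tau)$. We also have
\begin{equation}\label{conv}
\int_D\Phi(u,x;u',z)\Phi(u',z;v,y)\dif z\preceq\Phi(u,x;v,y).
\end{equation}
Indeed, the distances $L_1,L_2$ on the left and $L$ on the right satisfy $L\preceq L_1+L_2$. Where $L_2\succeq L$, the second factor is at most $C\Phi(u,x;v,y)h(z)/h(x)$, and $\int\Phi(u,x;u',z)h(z)\dif z\preceq h(x)$. The region $L_1\succeq L$ is symmetric.

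From \eqref{JD} we read off
\begin{align}
\tau^\alpha J^D(z,w)&\preceq\Phi(u,z;u,w)\qquad\text{if }|z-w|\succeq\tau,\label{J1}\\
\tau^\alpha J^D(z,w)&\succeq\frac{\rho(z)\rho(w)}{h(z)h(w)}\Phi(u,z;u,w),\qquad\text{with $\asymp$ if }|z-w|\succeq\lambda.\label{J2}
\end{align}

\begin{lemma}\label{calc}
Let $R\preceq1$ and let $\psi:D\to[0,1]$ satisfy $|\psi(w)-\psi(z)|\preceq|w-z|/R$. If $\alpha=1$, assume also that $\psi$ is $C^2$ on $\mR^d$ with $|\nabla^2\psi|\preceq R^{-2}$. Put $N:=2+2/\alpha$. Then, in $D$,
\begin{enumerate}[(a)]
\item $|\cI\psi|\preceq R^{-\alpha}$ and $(\cI-\kappa)\psi^N\le CR^{-1-\alpha}\rho$;
\item $|\cI h|\preceq\tau^{-\alpha}h$, and $|\cI(\psi h)-\psi\cI h|\preceq\tau^{-\alpha}(\tau/R)^{\alpha/2}h$ if $R\ge\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\alpha<1$, then $\int_{|w-z|<R}|w-z|J\dif w\preceq R^{1-\alpha}$. If $\alpha=1$, we use instead
\begin{equation}\label{first}
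\Big|\pv\int_{|w-z|<R}(w-z)\,kJ^D\dif w\Big|\preceq1.
\end{equation}
To prove it, write $kJ^D=J+(k-1)J-kK^D$ for $|w-z|<\rho(z)$, and use symmetry, \eqref{k} and \eqref{K}. For $|w-z|\ge\rho(z)$ use
\begin{equation}\label{far}
|w-z|J^D(z,w)\preceq\rho(z)J(z,w),
\end{equation}
which follows from \eqref{JD}.

(a) The first bound follows by splitting at $|w-z|=R$. For $a,a'\in[0,1]$,
$$
|a'^N-a^N-Na^{N-1}(a'-a)|\preceq a^{N-2}|a'-a|^2+|a'-a|^N.
$$
Using \eqref{far} for the last term, we get $\cI\psi^N\le CR^{-\alpha}(\psi^{N-2}+\rho/R)$. The term $CR^{-\alpha}\psi^{N-2}$ is at most $\kappa\psi^N$ unless $\psi^2\preceq(\rho/R)^\alpha$. In that case $\psi^{N-2}\preceq\rho/R$.

(b) The second expression is the modulus of $\pv\int(\psi(w)-\psi(z))h(w)kJ^D\dif w$. Split both integrals at $|w-z|=\tau$. In the outer part use \eqref{far}, which gives $h(w)J^D\preceq h(z)J$, and $|\psi(w)-\psi(z)|\preceq(|w-z|/R)^{\alpha/2}$. The inner parts are $O(\tau^{1-\alpha})$ and $O(h(z)\tau^{1-\alpha}/R)$. For $\alpha=1$ this follows from \eqref{first} and the expansions
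\begin{align*}
h(w)-h(z)&=\nabla\delta(z)\cdot(w-z)+O(|w-z|^{1+\beta}),\\
(\psi(w)-\psi(z))h(w)&=h(z)\nabla\psi(z)\cdot(w-z)+O\big(h(z)|w-z|^2/(R\tau)\big).
\end{align*}
Since $h\ge\tau$, the lemma follows.
\end{proof}

By (b) and \eqref{layer}, $\cH h\le C\tau^{-\alpha}h$. Lemma \ref{dynkin}(a), applied to $h$ times an exponential in time, and duality give
\begin{equation}\label{hmom}
\int_Dr(u,z;v,w)h(w)\dif w\preceq h(z),\qquad\int_Dh(z)r(u,z;v,w)\dif z\preceq h(w)
\end{equation}
for $s\le u<v\le t$.

\begin{lemma}\label{tube}
Let $R\preceq1$, $v-u\preceq R^\alpha$, and let $\xi$ be an $R$-curve with $\rho(\xi)\ge2R$ on $[u,v]$. Started from $(u,\xi_u)$, with probability at least $c$ the process $Y$ stays alive and within distance $R$ of $\xi$ up to time $v$.
\end{lemma}
\begin{proof}
Let $\psi(u',z):=1-\Psi(|z-\xi_{u'}|/R)$. In the tube $|z-\xi_{u'}|<R$, Lemma \ref{calc}(a) gives
$$
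\cH\psi^2\ge-CR^{-\alpha}\psi+\int_D(\psi(u',w)-\psi(u',z))^2kJ^D\dif w.
$$
The integral is at least $cR^{-\alpha}$ where $\psi\le1/2$. Hence $\cH\psi^2\ge-C'R^{-\alpha}\psi^2$. Apply Lemma \ref{dynkin}(b) to $e^{C'(u'-u)/R^\alpha}\psi^2$.
\end{proof}

\begin{lemma}\label{upper}
If $[u,v]\subset[s,t]$ and $v-u\ge(t-s)/4$, then $r(u,z;v,w)\preceq\Phi(u,z;v,w)$ for all $z,w\in D$.
\end{lemma}
\begin{proof}
Fix $(v,w)$ and a flow line $w_\cdot$ through it. For $s\le u<v$ and $z\in D$, put $R:=|z-w_u|$. By \eqref{MZ}, $r(u,z;v,w)\preceq\tau^{-d}$ if $R\ge\tau$ or $v-u\ge(t-s)/4$. Also $\Phi(u,z;v,w)\succeq\tau^{-d}(1+R/\tau)^{-d-\alpha-2}$. So it suffices to bound
$$
\Gamma:=\sup\{r(u,z;v,w)/\Phi(u,z;v,w):\ s\le u<v,\ z\in D,\ R\ge\tau\}.
$$
The same bounds show that $\Gamma<\infty$, and that the ratio is at most $C_A$ if $\tau\le R\le A\tau$.

Let $R>A\tau$ with $A$ large, and write $\Phi_0:=\Phi(u,z;v,w)$. Let $z_\cdot$ be a flow line through $(u,z)$. By \eqref{curves}, $4cR\le|z_{u'}-w_{u'}|\le CR$ on $[u,v]$, and we may assume $cR\ge\tau$. Let $\sigma\le v\wedge\zeta$ be the exit time from the tube of radius $cR$ around $z_\cdot$. For $\psi(u',\cdot):=\Psi(|\cdot-z_{u'}|/(cR))$, Lemma \ref{calc}(b) gives
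$$
\cH(\psi h)\le C\tau^{-\alpha}\psi h+C\tau^{-\alpha}A^{-\alpha/2}h.
$$
By Lemma \ref{dynkin}(a), with an exponential factor in time, and \eqref{hmom},
\begin{equation}\label{exit}
\mE_{u,z}[h(Y_\sigma);\sigma<v]\preceq A^{-\alpha/2}h(z).
\end{equation}

We now use equality in \eqref{harm}. If $|Y_\sigma-w_\sigma|\ge cR$, then $r(\sigma,Y_\sigma;v,w)\preceq\Gamma\Phi_0h(Y_\sigma)/h(z)$. By \eqref{exit} this event contributes at most $CA^{-\alpha/2}\Gamma\Phi_0$.

Otherwise $Y$ jumps at some time $u'$ from a point $z'$ of the tube to a point $w'\in B(w_{u'},cR)$. By \eqref{J1},
$$
J^D(z',w')\preceq\tau^{-\alpha}\Phi_0\frac{h(z')h(w')}{h(z)h(w)}.
$$
By the L\'evy system formula and both bounds in \eqref{hmom}, such jumps contribute at most
$$
\frac{C\tau^{-\alpha}\Phi_0}{h(z)h(w)}\int_u^v\mE_{u,z}[h(Y_{u'})]\int_Dh(w')r(u',w';v,w)\dif w'\dif u'\preceq\Phi_0.
$$
Thus $\Gamma\le C_A+C+CA^{-\alpha/2}\Gamma$. Choose $A$ so that $CA^{-\alpha/2}\le1/2$.
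\end{proof}

\begin{lemma}\label{lower}
Let $\eta\in(0,1)$, $[u,v]\subset[s,t]$ and $v-u\ge\eta(t-s)$. Let $\xi,\xi'$ be $\tau$-curves along which $\rho\ge\eta h$ on $[u,v]$. Then $r(u,\xi_u;v,\xi'_v)\ge c_\eta\Phi(u,\xi_u;v,\xi_v')$.
\end{lemma}
\begin{proof}
Suppose first that $|\xi-\xi'|\ge\eta\tau/8$ at some time in $[u,v]$. Then $|\xi-\xi'|\ge\eta\tau/16$ on a subinterval $I$ of length $c_\eta\tau^\alpha$. Let $R:=\eta\tau/40$, and let $\sigma$ be the exit time from the tube of radius $R$ around $\xi$. By \eqref{harm} and the L\'evy system formula,
$$
r(u,\xi_u;v,\xi'_v)\succeq\int_I\mE_{u,\xi_u}\Big[\int_{B(\xi'_{u'},R)}J^D(Y_{u'},w)\,r(u',w;v,\xi'_v)\dif w;\ \sigma>u'\Big]\dif u'.
$$
The claim follows from \eqref{J2} and Lemma \ref{tube}, applied to $Y$ and to $\hat Y$.

In the remaining case, consider the $\tau$-curves $\xi+e$ with $\eta\tau/4\le|e|\le\eta\tau/2$. They are at distance at least $\eta\tau/8$ from $\xi$ and $\xi'$, and $\rho\ge c\eta h$ along them. Apply the first case on the two halves of $[u,v]$ and integrate in $e$. The Chapman--Kolmogorov equation gives $r(u,\xi_u;v,\xi_v')\ge c_\eta\tau^{-d}$, which suffices.
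\end{proof}

\section{Proof of Theorem \ref{main}}

For fixed $s<t$ put
$$
S(x):=\mP_{s,x}(\zeta>t)=\int_Dr(s,x;t,z)\dif z,\qquad\hat S(y):=\int_Dr(s,z;t,y)\dif z.
$$
By \eqref{dual}, $\hat S$ is comparable to the survival probability of $\hat Y$.

In the next two lemmas we assume that $\alpha=1$ or (T) holds, and take $\lambda=\tau$. Let $\varphi:\mR\to[0,1]$ be continuous, equal to $1$ near $0$, and with support so small that $|\nabla\delta|\ge c$ where $\varphi(\delta/\tau)\ne0$. Set
$$
\bar b:=b-\varphi(\delta/\tau)(b\cdot\nabla\delta)\nabla\delta/|\nabla\delta|^2 .
$$
In $D$ we have $|b\cdot\nabla\delta|\preceq\rho^{1-\alpha}$. Hence
\begin{equation}\label{guide}
|\bar b-b|\preceq(\rho\wedge\tau)^{1-\alpha},\qquad|\bar b\cdot\nabla\delta|\preceq\tau^{-\alpha}\delta.
\end{equation}
We call the integral curves of $\bar b$ \emph{guides}. Through every point of $[s,t]\times D$ there is a guide. By \eqref{guide} it is a $\tau$-curve, and $\rho$ changes by a bounded factor along it on $[s,t]$.

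Let $\xi$ be a guide through $(s,x)$ and $s_1:=s+(t-s)/4$. Fix $\eta>0$ so small that each ball $B(z,\tau)$, $z\in D$, contains a ball of radius $\eta\tau$ on which $\delta\ge\eta\tau$. Let $\sigma$ be the exit time of $(u,Y_u)$ from
\begin{equation}\label{U}
U:=\{(u,z):\ s\le u<s_1,\ |z-\xi_u|<\tau,\ 0<\delta(z)<\eta\tau\},
\end{equation}
and let $\cG:=\{\sigma<\zeta,\ \delta(Y_\sigma)\ge\eta\tau,\ |Y_\sigma-\xi_\sigma|\le\tau\}$. If $\delta(x)\ge\eta\tau$, then $\sigma=s$ and $\cG$ is certain.

\begin{lemma}\label{box}
With constants depending on $\eta$,
$$
\tau^{-1-\alpha}\mE_{s,x}\int_s^\sigma\rho(Y_u)\dif u\preceq\mP_{s,x}(\cG)\asymp\mP_{s,x}(\sigma<\zeta)\asymp S(x),
$$
and $\mP_{s,x}\big(\zeta>s_1,\ |Y_{s_1}-\xi_{s_1}|\le C\tau,\ \rho(Y_{s_1})\ge c\tau\big)\succeq S(x)$.
\end{lemma}
\begin{proof}
By \eqref{JD}, from $(u,z)\in U$ the process jumps into $B(\xi_u,\tau)\cap\{\delta\ge\eta\tau\}$ at rate at least $c\tau^{-1-\alpha}\rho(z)$. This gives the first inequality.

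Let $\psi(u,z):=\Psi\big(|z-\xi_u|^2/\tau^2+4(u-s)/\tau^\alpha\big)$. Then $\psi(s,x)=0$, and $\psi(\sigma,Y_\sigma)=1$ on $\{\sigma<\zeta\}\setminus\cG$. We have $|(\partial_u+b\cdot\nabla)\psi^N|\preceq\tau^{-\alpha}\psi^{N-2}$. The killing absorbs this term exactly as in the proof of Lemma \ref{calc}(a), so $\cH\psi^N\le C\tau^{-1-\alpha}\rho$. Lemma \ref{dynkin}(a) and the first inequality give
$$
S(x)\le\mP_{s,x}(\sigma<\zeta)\preceq\mP_{s,x}(\cG).
$$

On $\cG$, apply Lemma \ref{tube} with $R=c\tau$ to a guide through $(\sigma,Y_\sigma)$, up to time $t$. This guide stays within $C\tau$ of $\xi$, and $\rho\succeq\tau$ along it. We obtain $S(x)\succeq\mP_{s,x}(\cG)$ and the last assertion.
\end{proof}

\begin{lemma}\label{factor}
If $\alpha=1$ or {\rm(T)} holds, then $r(s,x;t,y)\asymp S(x)\hat S(y)\Phi_\tau(s,x;t,y)$.
\end{lemma}
\begin{proof}
Let $v:=(s+t)/2$. By \eqref{harm} and Lemma \ref{upper},
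$$
r(s,x;v,w)\preceq\mE_{s,x}[\Phi(\sigma,Y_\sigma;v,w);\sigma<\zeta].
$$
By Lemma \ref{box}, the event $|Y_\sigma-\xi_\sigma|\le2\tau$ contributes at most $CS(x)\Phi(s,x;v,w)$. For $(u,z)\in U$ and $|z'-\xi_u|>2\tau$, \eqref{J2} gives
$$
J^D(z,z')\preceq\tau^{-1-\alpha}\rho(z)\Phi(s,x;u,z').
$$
By the L\'evy system formula, \eqref{conv} and Lemma \ref{box}, the complementary event satisfies the same bound. So $r(s,x;v,w)\preceq S(x)\Phi(s,x;v,w)$. By duality, $r(v,w;t,y)\preceq\hat S(y)\Phi(v,w;t,y)$. The upper bound follows from the Chapman--Kolmogorov equation and \eqref{conv}.

For the lower bound put $t_1:=t-(t-s)/4$ and write
$$
r(s,x;t,y)=\iint r(s,x;s_1,z)\,r(s_1,z;t_1,w)\,r(t_1,w;t,y)\dif z\dif w.
$$
Restrict $z$ to the set in the last assertion of Lemma \ref{box}, and $w$ to the dual set. By Lemma \ref{lower}, applied to guides through $(s_1,z)$ and $(t_1,w)$, the middle factor is then at least $c\Phi(s,x;t,y)$. The other two factors integrate to at least $cS(x)\hat S(y)$.
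\end{proof}

We next construct barriers for $S$. For $0<q<1+\alpha$ let
$$
\Lambda(q):=c_{1,\alpha}\int_0^\infty\big[(1+v)^q+{\rm sgn}(1-v)|1-v|^q-2\big]v^{-1-\alpha}\dif v.
$$
This is the one-dimensional $\Delta^{\alpha/2}$ of ${\rm sgn}(v)|v|^q$ at the point $1$. Clearly $\Lambda(1)=0$. For $q>1$ the integrand is positive, so $\Lambda(q)>0$. If $\alpha=1$, integration by parts gives
\begin{equation}\label{cot}
\Lambda(q)=\frac q\pi\,\pv\int_\mR\frac{|v|^{q-1}}{v-1}\dif v=\frac q\pi\,\pv\int_0^\infty\frac{a^{q/2-1}}{a-1}\dif a=-q\cot\frac{\pi q}2.
\end{equation}

\begin{lemma}\label{barrier}
Let $q:\mR\times\overline D\to[q_0,q_1]\subset(0,1+\alpha)$. Assume either that $q$ is constant, or that $\alpha=1$, $q$ is $\beta$-H\"older, and its space-time derivatives of order $j=1,2$ are continuous and $O(\rho^{\beta-j})$ in $\mR\times D$. Put $f_q:=(1\wedge\delta/\tau)^q$ in $D$. There is $\vartheta_0=\vartheta_0(d,\alpha,\beta,q_0,q_1)\in(0,\gamma]$ such that, wherever $\eps:=\delta/\tau$ is small enough,
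$$
\cH f_q=\delta^{-\alpha}f_q\Big[q\,\delta^{\alpha-1}b\cdot\nabla\delta+|\nabla\delta|^\alpha\Lambda(q)+O(\eps^{\vartheta_0})\Big].
$$
\end{lemma}
\begin{proof}
The operator $\partial_u+b\cdot\nabla$ gives the first term. If $q$ is not constant, it also gives an error $O(f_q\delta^{\beta-1}|\log\eps|)$. This is acceptable because then $\alpha=1$, and $\delta\preceq\eps$.

For the non-local part, fix $(u,z)$ and write $q=q(u,z)$. Use the coordinates $w\mapsto z+\delta(z)w$. Let $D',k',q',\delta',f'$ denote $D$, $k(u,z,\cdot)$, $q(u,\cdot)$, $\delta/\delta(z)$ and $f_q(u,\cdot)/f_q(u,z)$ in these coordinates. Then
\begin{equation}\label{resc}
\frac{(\cI-\kappa)f_q}{\delta^{-\alpha}f_q}(u,z)=\pv\int_{\mR^d}\big(f'(w)J^{D'}(0,w)-J(0,w)\big)k'(w)\dif w.
\end{equation}
Put $l(w):=1+\nabla\delta(z)\cdot w$, $H:=\{l>0\}$ and $f^0:=(l^+)^q$. If $0^*$ is the reflection of $0$ in $\partial H$, then $J^H(0,w)=(J(0,w)-J(0^*,w))^+$. Hence
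\begin{equation}\label{model}
\pv\int_{\mR^d}\big(f^0(w)J^H(0,w)-J(0,w)\big)\dif w=|\nabla\delta(z)|^\alpha\Lambda(q).
\end{equation}

We compare the two integrals. Let $B$ be the ball of radius $\eps^{-\beta/4}$ centred at $0$. On $B$,
$$
|\delta'-l|+|q'-q|\le\omega:=C\eps^{\beta/2},\qquad f'=\eps^{q'-q}(\delta'^+)^{q'}.
$$
With $\vartheta_1:=\gamma(q_0\wedge1)/4$, it follows that
\begin{equation}\label{ff}
|f'-f^0|\preceq\eps^{\vartheta_1}(1+|w|)^2\ \text{ on }B,\qquad|\nabla^2(f'-f^0)|\preceq\eps^{\vartheta_1}\ \text{ on }B(0,c).
\end{equation}
The second bound uses the estimates on the derivatives of $\delta$ and $q$.

Within $B$, the set $D'$ lies between the half-spaces $H_-:=\{l>\omega\}$ and $H_+:=\{l>-\omega\}$. The reflection formula gives $0\le(J^{H_+}-J^{H_-})(0,w)\preceq\omega$. For every open set $O$ we have $0\le J^O-J^{O\cap B}\le K^B$, and $K^B(0,w)\preceq\eps^{\beta/4}$ by \eqref{K}. Domain monotonicity now gives
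\begin{equation}\label{JJ}
|J^{D'}(0,w)-J^H(0,w)|\preceq\eps^{\beta/4},\qquad w\ne0.
\end{equation}

Let $R:=\eps^{-\vartheta_1/(2d+6)}$, and consider first the region $|w|\le R$. Since $|k'-1|\preceq(\eps|w|)^\gamma$, and $|f'J^{D'}-J|\preceq|w|^{1-d-\alpha}$ near $0$, replacing $k'$ by $1$ costs $O(\eps^\gamma R^{d+3})$. The remaining difference of the integrands is
$$
(f'-f^0)J-(f'-f^0)K^{D'}+f^0(J^{D'}-J^H).
$$
As $f'(0)=f^0(0)$, its principal value integral is $O(\eps^{\vartheta_1}R^{d+3})=O(\eps^{\vartheta_1/2})$ by \eqref{ff}, \eqref{K} and \eqref{JJ}.

Now let $|w|>R$. We have $f'\le\eps^{-q}(1\wedge C\eps|w|)^{q'}\preceq|w|^q$, because $|q'-q|\preceq(\eps|w|)^\beta$. Also $J^{D'}(0,w)+J^H(0,w)\preceq|w|^{-d-\alpha-1}$. So this region contributes $O(R^{q_1-1-\alpha}+R^{-\alpha})$ to each of \eqref{resc} and \eqref{model}. All the errors are positive powers of $\eps$.
\end{proof}

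When $\alpha<1$, an inward drift carries the process away from the boundary before it can be killed.

\begin{lemma}\label{cone}
Let $\alpha<1$ and $a>0$. There is $t_0=t_0(a)>0$ with the following property. If $t-s\le t_0$ and $\xi$ is a flow line in $D$ with $\rho(\xi_u)\ge a(u-s)$ on $[s,t]$, then $\mP_{s,\xi_s}(\zeta>t)\ge3/4$.
\end{lemma}
\begin{proof}
Let $R_u:=R_s+a(u-s)/4$, with $0<R_s\le t-s$ so small that $\rho(\xi_u)\ge2R_u$. Put $F(u,z):=1-\Psi(|z-\xi_u|/R_u)$. Then
$$
(\partial_u+b\cdot\nabla)F=\frac{\Psi'}{R_u}\Big[\frac{a|z-\xi_u|}{4R_u}-\big(b(u,z)-b(u,\xi_u)\big)\cdot\frac{z-\xi_u}{|z-\xi_u|}\Big]\ge\frac{\Psi'}{R_u}\Big[\frac a8-CR_u^\beta\Big]\ge0
$$
if $t_0$ is small. Hence $\cH F\ge-CR_u^{-\alpha}$. Lemma \ref{dynkin}(b) gives $\mP_{s,\xi_s}(\zeta>t)\ge1-C_a(t-s)^{1-\alpha}$.
\end{proof}

The last lemma concerns the whole-space operators $P_{u,v}$ and is needed only for the gradient estimates. Given $R\preceq1$, let $\|f\|_{(a)}$ be the norm of $f(R\,\cdot)$ in $C^a_b(\mR^d)$, with the bounded Lipschitz norm for $a=1$.

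\begin{lemma}\label{smooth}
Let $0<v-u\le R^\alpha$, $0\le a\le1$ and $a\le a'<\alpha+\beta$. Then
$$
\|P_{u,v}f\|_{(a')}\preceq\Big(\frac{v-u}{R^\alpha}\Big)^{-(a'-a)/\alpha}\|f\|_{(a)},\qquad\|P_{u,v}f\|_{(a')}\preceq\|f\|_{(2)}.
$$
\end{lemma}
\begin{proof}
By mollification and weak uniqueness, we may assume that $b$ and $f$ are smooth in space with bounded derivatives, provided the constants depend only on (H). Let $F(u,\cdot):=P_{u,v}f$, and let $\xi$ be a flow line through $(u,x)$. Duhamel's formula in the frame moving with $\xi$ gives
\begin{align*}
&\nabla^j\big(p(\eps,\cdot)*F(u,\cdot)\big)(x)=\nabla^j\big(p(\eps+v-u,\cdot)*f\big)(\xi_v)\\
&\qquad+\int_u^v\!\!\int\nabla^jp(\eps+u'-u,\xi_{u'}-z)\,\big(b(u',z)-b(u',\xi_{u'})\big)\cdot\nabla F(u',z)\dif z\dif u'.
\end{align*}
By \eqref{mom}, the inner integral is at most $C(\eps+u'-u)^{(\beta-j)/\alpha}\|\nabla F(u',\cdot)\|_\infty$ in modulus. With $j=1$ and $\eps\to0$, the singular Gronwall inequality gives $\|\nabla F\|_\infty\preceq\|\nabla f\|_\infty$.

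Now take $j=2$ and $0<\vartheta<\gamma$. The H\"older seminorm of a bounded function has the standard description $[\varphi]_\vartheta\asymp\sup_{\eps>0}\eps^{(1-\vartheta)/\alpha}\|\nabla p(\eps,\cdot)*\varphi\|_\infty$. Since $(u'-u)^{(\beta-1-\vartheta)/\alpha}$ is integrable, we get
$$
[\nabla F(u,\cdot)]_\vartheta\preceq\min\big\{[\nabla f]_\vartheta,\ (v-u)^{-\vartheta/\alpha}\|\nabla f\|_\infty\big\}+\|\nabla f\|_\infty.
$$
This proves the second assertion, and the first one for $a=1$. The case $a=a'=0$ is trivial, and the case $a=0$, $a'=1$ follows from \eqref{MZ}. Interpolation gives all cases with $a'\le1$. For $a'>1$, split $[u,v]$ in two halves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The kernel was constructed in Lemma \ref{density}. Part (ii) is contained in Lemma \ref{factor}. Part (v) follows from Lemma \ref{density}, \eqref{gen} and the density of $C_c^2(D)$ in $C_c(D)$.

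\medskip\noindent
(i) \emph{Cases {\rm(T)} and {\rm(C)}.} By Lemma \ref{factor} and duality, it suffices to show that
\begin{equation}\label{surv}
S(x)\asymp(1\wedge\rho(x)/\tau)^{\mu(s,\bar x)}.
\end{equation}
In case (C), decrease $\beta$ so that $b_\perp$ is $\beta$-H\"older, and extend $\mu$ to $\mR\times\overline D$ by Whitney's construction. The extension takes values in a compact subinterval of $(0,2)$ and satisfies the hypothesis of Lemma \ref{barrier}. Since $|\mu(s,x)-\mu(s,\bar x)|\preceq\rho(x)^\beta$, the right side of \eqref{surv} is comparable to $f_\mu(s,x)$.

Fix $q_1\in(\sup\mu,1+\alpha)$, and then $\vartheta\in(0,\vartheta_0)$ with $\mu+\vartheta\le q_1$. The bracket in Lemma \ref{barrier} is $O(\eps^{\vartheta_0})$ for $q=\mu$. It is at least $c>0$ for $q=\mu+\vartheta$ and small $\eps$. In case (T) these facts follow from \eqref{tang} and $\Lambda(1)=0<\Lambda(1+\vartheta)$. In case (C) they follow from \eqref{cot} and
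$$
b\cdot\nabla\delta=|\nabla\delta|\cot(\pi\mu/2)+O(\rho^\beta).
$$
So if $\eta$ in \eqref{U} is small enough, then
$$
\cH\big(f_\mu-\tfrac12f_{\mu+\vartheta}\big)\le0\le\cH\big(f_\mu+f_{\mu+\vartheta}\big)\quad\text{in }U.
$$
Both functions are comparable to $f_\mu$. Lemma \ref{dynkin} gives $\mP_{s,x}(\cG)\preceq f_\mu(s,x)\preceq\mP_{s,x}(\sigma<\zeta)$, and \eqref{surv} follows from Lemma \ref{box}.

\medskip\noindent
\emph{Cases {\rm(I)} and {\rm(O)}.} By duality we only treat (I). It suffices to consider $\lambda=t-s\le t_0$ for a small constant $t_0$. Indeed, for $t-s\in[t_0/2,T]$ the claim reads $r\asymp\rho(y)^2$, and the Chapman--Kolmogorov equation extends this from $[t_0/2,t_0]$. Write $\Phi_0:=\Phi(s,x;t,y)$.

Let $x_u:=\theta_{s,u}(x)$. As $b\cdot\nabla\delta\ge c$ near $\partial D$, we have $\rho(x_u)\asymp\rho(x)+u-s$. Apply Lemma \ref{dynkin}(a) to $\Psi(|z-x_u|/(A\tau))$. It shows that $Y$ leaves the tube of radius $A\tau$ around $x_\cdot$ alive by time $t$ with probability at most $CA^{-\alpha}$. By Lemma \ref{cone} we can therefore fix $A$ such that
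\begin{equation}\label{follow}
\mP_{s,x}\big(Y_u\in B(x_u,A\tau)\big)\ge1/2,\qquad s\le u\le t.
\end{equation}
Put $R:=c_1\lambda$, with $c_1\le1/2$ so small that $\rho(x_u)\ge8R$ for $u\ge s+\lambda/2$. Since $\tau/\lambda\to0$ as $\lambda\to0$, we may assume $A\tau\le R$. Then $\rho\asymp h\asymp h(x)$ on the ball in \eqref{follow} for $u\ge s+\lambda/2$.

Let $\eta\in(0,c_1)$ be a small constant, chosen below. If $\rho(y)\ge\eta\lambda$, we must show $r(s,x;t,y)\asymp\Phi_0$. The upper bound is Lemma \ref{upper}. For the lower bound, note that $\rho\succeq h$ along a flow line through $(t,y)$ on an interval $[u,t]$ of length $c_\eta\lambda\le\lambda/2$. Combine \eqref{follow} at time $u$ with Lemma \ref{lower}, applied to this flow line and the translates of $x_\cdot$.

Now let $\rho(y)<\eta\lambda$. We start $\hat Y$ from $(-t,y)$ and index it by the elapsed time $v\ge0$, which corresponds to the original time $u=t-v$. Its drift satisfies $\hat b\cdot\nabla\delta\le-c$ near $\partial D$. Put
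$$
\phi(v,z):=v+\big(|z-y|^2+R^2/16\big)^{1/2}+A'\delta(z).
$$
Choose $A'\ge1$ so that $(\partial_v+\hat b\cdot\nabla)\phi\le0$ on $\{\phi<R\}$, and then $\eta$ so that $\phi(0,y)\le R/2$. Let $\hat\sigma\le R\wedge\hat\zeta$ be the exit time from $\{\phi<R\}$, and let
$$
I:=\hat\mE\int_0^{\hat\sigma}\rho(\hat Y_v)\dif v.
$$
Lemmas \ref{calc}(a) and \ref{dynkin}(a), applied to $\Psi(\phi/R)^N$, give
\begin{equation}\label{alive}
\hat\mP(\hat\sigma<\hat\zeta)\preceq R^{-1-\alpha}I.
\end{equation}

Next let $f:=(\delta\wedge2R)^2$. We have $|f(w)-f(z)|\preceq\min\{\rho(z)|w-z|+|w-z|^2,R^2\}$. Splitting at $|w-z|=\rho(z)$ and using \eqref{far}, we find $|\hat\cI f|+\hat\kappa f\preceq R^{1-\alpha}\rho$ on $\{\phi<R\}$. On this set $-\hat b\cdot\nabla f\asymp\rho$, so $-\hat\cH f\asymp\rho$ if $t_0$ is small. By Lemma \ref{dynkin},
$$
\delta(y)^2-\hat\mE f(\hat Y_{\hat\sigma})\asymp I.
$$
By \eqref{alive}, $0\le\hat\mE f(\hat Y_{\hat\sigma})\preceq R^{1-\alpha}I$. Hence $I\asymp\rho(y)^2$.

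For $u\in[t-R,t]$ we have $|x_u-y|\ge7R$, and so $|x_u-y|\asymp\ell\succeq\lambda$. Thus $\Phi_0\asymp\lambda^2h(x)\ell^{-d-\alpha-2}$, and it remains to prove $r(s,x;t,y)\asymp\lambda^{-2}I\Phi_0$. By \eqref{harm} and \eqref{dual},
\begin{equation}\label{back}
r(s,x;t,y)\asymp\hat\mE\big[r(s,x;t-\hat\sigma,\hat Y_{\hat\sigma})\big].
\end{equation}
Before $\hat\sigma$ the process is in $B(y,R)$. For $z\in B(y,R)$ and $|w-y|>2R$, \eqref{JD} gives
$$
J^D(z,w)\asymp\rho(z)\rho(w)|w-y|^{-d-\alpha-2}.
$$
By the L\'evy system formula and \eqref{follow}, jumps into $B(x_u,A\tau)$ contribute at least $cIh(x)\ell^{-d-\alpha-2}$ to \eqref{back}. This is the lower bound.

For the upper bound, Lemma \ref{upper} gives $r(s,x;u,w)\preceq\Phi_0h(w)/\lambda$ if $|w-y|\le|x_u-y|/2$. We split \eqref{back} according to $w=\hat Y_{\hat\sigma}$.
\begin{itemize}
\item The region $|w-y|\le2R$ contributes $O(\lambda^{-1-\alpha}I\Phi_0)$, by \eqref{alive}.
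\item The region $2R<|w-y|\le|x_u-y|/2$ contributes $O(\lambda^{-1-\alpha}I\Phi_0)$, by the L\'evy system formula and $h(w)\preceq|w-y|$.
\item The remaining region contributes $O(Ih(x)\ell^{-d-\alpha-2})$, by the L\'evy system formula and \eqref{hmom}.
\end{itemize}
All three are $O(\lambda^{-2}I\Phi_0)$. This proves (i).

\medskip\noindent
(iii) In case (T), \eqref{two} is \eqref{standard}, because $(1\wedge\rho/\tau)(1\wedge(\rho+\tau)/\ell)\asymp1\wedge\rho/\ell$.

Conversely, the upper bound in \eqref{standard} gives
\begin{equation}\label{lin}
S(x)\preceq\rho(x)/\tau,\qquad\hat S(y)\preceq\rho(y)/\tau.
\end{equation}
Suppose that (T) fails. Using a countable dense subset of $\partial D$, we find $Q\in\partial D$ and a Lebesgue point $s$ of $b(\cdot,Q)$ with $b_\perp(s,Q)\ne0$. By duality we may assume $b_\perp(s,Q)>0$.

Let $\alpha<1$. For a flow line through $(s,x)$,
$$
\delta(\xi_u)=\delta(x)+\int_s^ub(v,Q)\cdot\nabla\delta(Q)\dif v+O\big((u-s)(|x-Q|+u-s)^\beta\big).
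$$
This is at least $\delta(x)+c(u-s)$ if $|x-Q|$ and $u-s$ are small. By Lemma \ref{cone}, for a fixed small $t-s$ we have $S(x)\ge3/4$ for all $x\in D$ near $Q$. This contradicts \eqref{lin}.

Let $\alpha=1$. Choose a constant $q\in(0,1)$ with $\cot(\pi q/2)<b_\perp(s,Q)$. Fix a small $\eta$ in \eqref{U}. For $0<\eps<\eta$ take $x$ with $\delta(x)=\eps\tau$ and $|x-Q|\preceq\tau$. If $\tau$ is small, Lemma \ref{barrier} and \eqref{cot} give
$$
\cH f_q\ge-C\delta^{-1}|b(u,Q)-b(s,Q)|\quad\text{in }U.
$$
Apply Lemma \ref{dynkin}(b) in $U\cap\{\delta>\eps\tau/2\}$. By Lemma \ref{box} and \eqref{lin},
$$
\eps^q-\frac{C}{\eps(t-s)}\int_s^t|b(u,Q)-b(s,Q)|\dif u\le(\eps/2)^q+\mP_{s,x}(\sigma<\zeta)\le(\eps/2)^q+C\eps.
$$
Letting $t\downarrow s$ gives $(1-2^{-q})\eps^q\le C\eps$, which is false for small $\eps$.

\medskip\noindent
(iv) Here $k\equiv1$. Put $g(u,z):=r(u,z;t,y)$ for $u<t$ and $z\in D$, and $g:=0$ otherwise. Let $g_*:=g(s,x)$ and $R:=c_2(\rho(x)\wedge\ell)$, with $c_2$ small. Let $\xi$ be a guide through $(s,x)$. By \eqref{guide} it is an $R$-curve. Put $t_*:=t\wedge(s+R^\alpha)$ and
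$$
V:=\{(u,z):\ s\le u\le t_*,\ |z-\xi_u|\le R\}.
$$
If $c_2$ is small, then $\rho\ge2R$ and $\rho\asymp\rho(x)$ on $V$.

We claim that $g$ is continuous on $V$ and $g\preceq g_*$ there. If $R^\alpha\le(t-s)/2$, this follows from \eqref{two}, since the exponent $\mu$ varies by $O(\rho(x)^\beta)$ on $V$. Otherwise $\tau\preceq c_2(\rho(x)\wedge\ell)$, so for small $c_2$ the set $V$ stays at distance comparable to $\ell$ from a flow line through $(t,y)$. With $\tau':=(t-u)^{1/\alpha}$, \eqref{two} then gives
$$
g(u,z)\asymp\Big(1\wedge\frac{\rho(x)}\ell\Big)\Big(1\wedge\frac{\rho(y)}{\tau'}\Big)^{2-\mu(t,\bar y)}\Big(1\wedge\frac{\rho(y)+\tau'}\ell\Big)\frac{\tau'^\alpha}{\ell^{d+\alpha}}\quad\text{on }V.
$$
Since $\alpha+\mu>1$, this is comparable to an increasing function of $\tau'$ that vanishes at $0$. The claim follows.

Choose smooth functions $\varphi_j:[0,\infty)\to[0,1]$, $j\ge0$, equal to $1$ on $[0,1/2]$ and supported in $[0,1)$, with $\varphi_j=1$ near the support of $\varphi_{j+1}$. Only finitely many are used. For $u\in[s,t_*]$ put
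$$
\chi_j(u,z):=\varphi_j\Big(\frac{u-s}{R^\alpha}\Big)\varphi_j\Big(\frac{|z-\xi_u|}R\Big),\qquad g_j:=\chi_jg,
$$
$$
G_j(u,z):=\int K^D(z,w)g_j(u,w)\dif w-\int J^D(z,w)(g-g_j)(u,w)\dif w.
$$
Note that $g_j(t_*,\cdot)=0$. Lemma \ref{tube} with radius $R/4$, \eqref{harm} and the L\'evy system formula give
$$
\int_s^{t_*}\!\!\int_{|w-\xi_u|\ge R/2}J^D(\xi_u,w)g(u,w)\dif w\dif u\preceq g_*.
$$
Together with \eqref{K}, \eqref{JD} and \eqref{dJ}, this yields
\begin{equation}\label{source}
\int_s^{t_*}\|(\chi_{j+1}G_j)(u,\cdot)\|_{(2)}\dif u\preceq g_*.
\end{equation}

Start $X$ at any point $(u_0,z)$ of $V$. The process $M_{u_0,u}g(u,X_u)$, $u<t$, is a martingale. Integrate $M_{u_0,u-}^{-1}$ against it and compensate the jumps of $M$. We find that, up to the exit time from $V$,
$$
g(u,X_u)-\int_{u_0}^u\!\!\int K^D(X_v,w)g(v,w)\dif w\dif v
$$
is a local martingale. We subtract $g-g_j$ by the L\'evy system formula. It follows that
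\begin{equation}\label{mart}
g_j(u,X_u)-\int_{u_0}^uG_j(v,X_v)\dif v
\end{equation}
is a martingale up to the exit time from a small neighbourhood of ${\rm supp}\,\chi_{j+1}$.

We first obtain some H\"older regularity. Let $(u,z)\in{\rm supp}\,\chi_2$, $0<\eps<1$ and $u':=t_*\wedge(u+\eps R^\alpha)$. By It\^o's formula for a cutoff, the process leaves $\{\chi_1=1\}$ by time $u'$ with probability $O(\eps)$. So \eqref{mart} and \eqref{source} give
$$
g(u,z)=P_{u,u'}[g_0(u',\cdot)](z)-\int_u^{u'}P_{u,v}[(\chi_1G_0)(v,\cdot)](z)\dif v+O(\eps g_*).
$$
The first term vanishes if $u'=t_*$. By Lemma \ref{smooth},
$$
|g(u,z)-g(u,z')|\preceq g_*\big(\eps^{-1/\alpha}|z-z'|/R+\eps\big)\quad\text{on }{\rm supp}\,\chi_2 .
$$
Optimizing in $\eps$ gives $\sup_u\|g_2(u,\cdot)\|_{(a)}\preceq g_*$ for $a=\beta\wedge\frac{\alpha}{1+\alpha}$.

Suppose now that $\sup_u\|g_j(u,\cdot)\|_{(a)}\preceq g_*$ for some $0<a\le\beta$. Since $g_{j+1}=\chi_{j+1}g_j$, the product rule and \eqref{mart} give
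\begin{equation}\label{mild}
g_{j+1}(u,\cdot)=-\int_u^{t_*}P_{u,v}\big[(\chi_{j+1}G_j+E_j)(v,\cdot)\big]\dif v,
\end{equation}
where, with the time variable omitted,
$$
E_j(z):=g_j(z)(\partial_v+\cA)\chi_{j+1}(z)+\int\big(\chi_{j+1}(z+e)-\chi_{j+1}(z)\big)\big(g_j(z+e)-g_j(z)\big)J(0,e)\dif e.
$$
(While the process is outside ${\rm supp}\,\chi_{j+1}$, only the L\'evy system formula is needed.)

Let $0<a'<a$. Since $\xi$ is an $R$-curve, $\|(\partial_v+\cA)\chi_{j+1}\|_{(\beta)}\preceq R^{-\alpha}$. The product of the two differences in the integral has $\|\cdot\|_{(a')}$ norm at most $Cg_*(1\wedge|e|/R)^{1+a-a'}$. Hence $\|E_j\|_{(a')}\preceq R^{-\alpha}g_*$. By \eqref{mild}, \eqref{source} and Lemma \ref{smooth},
$$
\sup_u\|g_{j+1}(u,\cdot)\|_{(a'')}\preceq g_*\qquad\text{for every }a''<a+\alpha.
$$
Given $\vartheta<\gamma$, finitely many steps lead to $\|g_j(s,\cdot)\|_{(1+\vartheta)}\preceq g_*$. Since $g_j(s,\cdot)=r(s,\cdot;t,y)$ on $B(x,R/2)$, this proves (iv).
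\end{proof}

\end{document}
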